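# A proof of Soltan's conjecture on coverings by smaller homothets

Claude

*Autonomous unpublished manuscript*

**Abstract.** V. Soltan conjectured in 1990 that if a convex body $K\subset\mathbb R^d$ is covered by smaller positive homothetic copies of itself, then the homothety ratios sum to at least $d$. We prove this for every convex body in every dimension. More generally, if $K$ is a finite union of sets each of which fits into a smaller homothet of $K$, then the Minkowski sum of these sets fits into no homothet of $K$ of ratio less than $d$.

## 1. Introduction

A *convex body* is a compact convex set with nonempty interior. A *smaller homothet* of a convex body $K$ is a set $\lambda K+x$ with $0<\lambda<1$. In 1990 V. Soltan proposed the following; see [3, Section 3.2, Conjecture 2].

**Conjecture (Soltan).** If a convex body $K\subset\mathbb R^d$ is covered by smaller homothets with ratios $\lambda_1,\dots,\lambda_n$, then $\lambda_1+\dots+\lambda_n\ge d$.

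The constant $d$ cannot be increased. Let $K$ be a simplex with barycentric coordinates $\beta_0,\dots,\beta_d$, and let $\lambda_0,\dots,\lambda_d\in(0,1)$ have sum $d$. The sets $\{y\in K:\beta_i(y)\ge 1-\lambda_i\}$ are homothets of $K$ with ratios $\lambda_i$. They cover $K$ because $\sum_i(1-\lambda_i)=1$.

### Previous results

- Soltan and Vásárhelyi [10] proved the conjecture for $d=2$, and for coverings by exactly $d+1$ homothets.
- Naszódi [9] proved the asymptotic bound $\sum\lambda_i\ge(1-o(1))d$.
- Glazyrin [6] proved the conjecture for Euclidean balls, with strict inequality for $d\ge 2$.
- Glazyrin [7] proved that $\sum\lambda_i\ge d-\ln^2 d$ for every convex body and every $d\ge3$.

To our knowledge, the last bound was the best one for general bodies, and the conjecture was open in every dimension $d\ge3$. See also the account in [2, Section 3].

### New results

**Theorem 1.** Let $K\subset\mathbb R^d$ be a convex body, and suppose that
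$$K\subset\bigcup_{i=1}^n(\lambda_iK+x_i),\qquad 0<\lambda_i<1 .$$
Then $\lambda_1+\dots+\lambda_n\ge d$. If $d\ge2$ and $K$ is strictly convex, the inequality is strict.

We deduce this from a stronger statement about coverings by arbitrary sets. The *circumradius relative to $K$* of a nonempty bounded set $A\subset\mathbb R^d$ is
$$R(A)=\inf\{\rho\ge0: A\subset\rho K+x\text{ for some }x\in\mathbb R^d\}.$$
Thus $R(K)=1$, and $R(A+B)\le R(A)+R(B)$ for Minkowski sums.

**Theorem 2.** Let $K\subset\mathbb R^d$ be a convex body, and let $K=L_1\cup\dots\cup L_n$, where the $L_i$ are nonempty sets with $R(L_i)<1$. Then
$$R(L_1+\dots+L_n)\ge d .$$

Following [7], let $g_\alpha(K)$ be the infimum of $\sum\lambda_i^\alpha$ over all finite coverings of $K$ by smaller homothets. Let $g_\alpha(d)$ be the infimum of $g_\alpha(K)$ over all convex bodies in $\mathbb R^d$. Glazyrin conjectured that $g_\alpha(d)=d+1-\lceil\alpha\rceil$ for $0\le\alpha\le d+1$; see [6] and [7, Conjecture 2]. We settle the range $0<\alpha\le1$. In this range we also obtain the exact value for every *smooth* body, meaning one with a unique supporting hyperplane at each boundary point.

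**Corollary 3.** For $0<\alpha\le1$ and every $d\ge1$ we have $g_\alpha(d)=d$. Moreover, $g_\alpha(K)=d$ for every smooth convex body $K\subset\mathbb R^d$.

### Method

Akopyan and Karasev [1] proved that, for a large class of convex partitions of $K$, the inradii of the parts relative to $K$ sum to at least $1$. Their key observation is that Helly's theorem reduces the relative inradius to the case of simplices, where it is *linear* in the positions of the facets. This makes the inradius concave, which lets them slide the partition to a degenerate position.

Our proof has three steps, the first of which is a similar linearization of the circumradius.

1. The function $R$ is a maximum of Minkowski-linear functionals $\Phi$, which correspond to possibly degenerate simplices circumscribed about $K$ (Section 2).
2. By sliding each piece of the covering separately inside $K$, we find a path-connected set $\Gamma$ with $R(\Gamma)=1$ that is covered $d$ times (Section 3).
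3. If sets $A_i$ cover a path-connected set $\Gamma$ at least $k$ times, then $\sum_i\Phi(A_i)\ge k\,\Phi(\Gamma)$ (Section 4).

Theorem 2 follows by measuring all the pieces with the one functional $\Phi$ that is optimal for $\Gamma$.

Throughout, we translate $K$ so that $0\in\operatorname{int}K$. For a nonempty bounded set $A$ and a linear functional $\ell$, we write $h_A(\ell)=\sup_{a\in A}\ell(a)$.

## 2. Linearizing the circumradius

A *frame* is a tuple $F=(\ell_0,\dots,\ell_d)$ of linear functionals on $\mathbb R^d$, some of which may be zero, such that
$$\sum_{j=0}^d\ell_j=0,\qquad \sum_{j=0}^d h_K(\ell_j)=1 .$$
For a nonempty bounded set $A$, put
$$\Phi_F(A)=\sum_{j=0}^d h_A(\ell_j).$$

If the inequalities $\ell_j\le h_K(\ell_j)$ define a simplex, then this simplex is circumscribed about $K$, and $\Phi_F$ is the circumradius relative to it. We need only the following immediate properties: $\Phi_F$ is nonnegative and monotone under inclusion, and
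$$\Phi_F(A+B)=\Phi_F(A)+\Phi_F(B),\qquad \Phi_F(\rho K+x)=\rho\quad(\rho\ge0).\tag{1}$$

The next lemma is the circumradius counterpart of the Helly argument in [1, Section 2]. It is also a form of the standard optimality condition for containment under homothety.

**Lemma 4.** For every nonempty bounded set $A$, we have $R(A)=\max_F\Phi_F(A)$, where $F$ ranges over all frames.

*Proof.* Since $0\in\operatorname{int}K$, there is $c>0$ with $h_K(\ell)\ge c\|\ell\|$ for all $\ell$. Hence the set of frames is compact. It is nonempty, since for $\ell\ne0$ it contains a multiple of $(\ell,-\ell,0,\dots,0)$. As $h_A$ is continuous, the maximum is attained. By monotonicity and (1), it is at most $R(A)$.

If $R(A)=0$, we are done. Otherwise, let $0<\rho<R(A)$. The compact convex sets $a-\rho K$, $a\in A$, have no common point, since a common point $x$ would give $A\subset\rho K+x$. By Helly's theorem there are $a_0,\dots,a_d\in A$, not necessarily distinct, with $\bigcap_j(a_j-\rho K)=\emptyset$.

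Thus the compact convex set $\prod_j(a_j-\rho K)\subset(\mathbb R^d)^{d+1}$ is disjoint from the diagonal subspace $\{(x,\dots,x)\}$. By separation, some linear functional $(\ell_0,\dots,\ell_d)$ vanishes on the diagonal and is positive on this product. That is,
$$\sum_j\ell_j=0,\qquad \sum_j\ell_j(a_j)>\rho\sum_jh_K(\ell_j).$$
The $\ell_j$ are not all zero, so $\sum_jh_K(\ell_j)>0$. After rescaling, they form a frame $F$ with $\Phi_F(A)>\rho$. Now let $\rho$ increase to $R(A)$. ∎

## 3. A large connected set that is covered $d$ times

In this section, "open" means relatively open in $K$.

We begin with a version of Lebesgue's covering theorem. For symmetric $K$ it is essentially the classical computation of the Alexandrov widths of the unit ball of a normed space.

**Lemma 5.** Let $V_1,\dots,V_m$ be nonempty open subsets of $K$ that cover $K$ and satisfy $R(V_a)<1$ for all $a$. Then some point lies in at least $d+1$ of them.

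*Proof.* Fix $a$, and choose $\rho<1$ and $x$ with $V_a\subset\rho K+x$. Then $V_a+u\subset K$ for every $u\in(1-\rho)K-x$. So the set of translations that keep $V_a$ inside $K$ has nonempty interior.

We can therefore choose vectors $u_1,\dots,u_m$ such that $V_a+u_a\subset K$ for all $a$, and any $d$ or fewer of the $u_a$ are linearly independent. Indeed, when they are chosen one at a time, each choice has to avoid only finitely many proper linear subspaces.

No $V_a$ equals $K$, so we may define continuous functions
$$\varphi_a(y)=\frac{\operatorname{dist}(y,K\setminus V_a)}{\sum_b\operatorname{dist}(y,K\setminus V_b)},\qquad y\in K .$$
They are nonnegative, they sum to $1$, and $\varphi_a(y)>0$ exactly when $y\in V_a$. By convexity, the continuous map
$$y\longmapsto\sum_a\varphi_a(y)\,(y+u_a)$$
sends $K$ into $K$. By Brouwer's theorem it has a fixed point $y$, and there $\sum_a\varphi_a(y)u_a=0$. This nontrivial linear dependence must have at least $d+1$ nonzero coefficients. So $y$ lies in at least $d+1$ of the sets. ∎

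If we ask for multiplicity $d$ instead of $d+1$, we get a connected set of full circumradius. This is in the spirit of the connectivity theorems of Lebesgue and Hex type; compare [5, 8].

**Lemma 6.** Let $U_1,\dots,U_n$ be nonempty open subsets of $K$ that cover $K$ and satisfy $R(U_i)<1$ for all $i$. Let $W$ be the set of points lying in at least $d$ of the $U_i$. Then $W$ has a path component $\Gamma$ with $R(\Gamma)=1$.

*Proof.* Put $f_i(y)=\operatorname{dist}(y,K\setminus U_i)$. The function $\max_if_i$ is continuous and positive on $K$, so there is $\eta>0$ with $\max_i f_i>\eta$ on $K$. The set
$$Z=\{y\in K: f_i(y)\ge\eta\text{ for at least }d\text{ indices }i\}$$
is compact and contained in $W$.

The set $W$ is open. Since $K$ is convex, it is locally path-connected, so the path components of $W$ are open. Finitely many distinct components $\Gamma_1,\dots,\Gamma_p$ therefore cover $Z$. (We allow $p=0$ if $Z$ is empty.)

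Consider the open sets
$$V_i=\{y\in K:f_i(y)>\eta\}\setminus Z\ \subset\ U_i .$$
They cover $K\setminus Z$. No point lies in $d$ of them, because such a point would belong to $Z$. The sets $\Gamma_b$ are pairwise disjoint. Hence
$$V_1,\dots,V_n,\ \Gamma_1,\dots,\Gamma_p$$
is an open covering of $K$ in which every point lies in at most $(d-1)+1=d$ members.

By Lemma 5, some nonempty member of this covering has circumradius at least $1$. It cannot be one of the $V_i$, so it is some $\Gamma_b$. Since $\Gamma_b\subset K$, we have $R(\Gamma_b)=1$. ∎

## 4. Subadditivity with multiplicity

**Lemma 7.** Let $A_1,\dots,A_n\subset\mathbb R^d$ be nonempty bounded sets, and let $k\ge1$. Let $\Gamma$ be a nonempty path-connected set, each point of which lies in at least $k$ of the $A_i$. Then, for every frame $F$,
$$\sum_{i=1}^n\Phi_F(A_i)\ge k\,\Phi_F(\Gamma).$$

The proof chooses in each $A_i$ a base point that works for all directions at once. This choice was suggested by rooted orientations of hypergraphs [4], although no result from that theory is needed.

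*Proof.* Replacing each $A_i$ by its closure preserves the hypothesis and does not change $\Phi_F(A_i)$. So we may assume that the $A_i$ are compact.

Let $F=(\ell_0,\dots,\ell_d)$, and fix arbitrary points $z_0,\dots,z_d\in\Gamma$. Choose a continuous path $\gamma:[0,1]\to\Gamma$ that passes through all of them, and put $o=\gamma(0)$.

If the path meets $A_i$, let $t_i$ be the *first* time at which it does, and put $p_i=\gamma(t_i)$. Otherwise, let $p_i$ be any point of $A_i$. We claim that for every linear functional $\ell$ and every point $z$ on the path,
$$\sum_{i=1}^n\bigl(h_{A_i}(\ell)-\ell(p_i)\bigr)\ \ge\ k\bigl(\ell(z)-\ell(o)\bigr).\tag{2}$$

Every term on the left is nonnegative, so we may assume that $\ell(z)>\ell(o)$. Take any $c\in[\ell(o),\ell(z)]$, and let $\tau$ be the first time at which $\ell(\gamma(\tau))=c$. By the intermediate value theorem, $\tau$ exists and
$$\ell(\gamma(t))\le c\qquad\text{for all }t\le\tau .$$
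The point $\gamma(\tau)$ lies in $A_i$ for at least $k$ indices $i$. For each of these indices we have $t_i\le\tau$, and therefore
$$\ell(p_i)\le c=\ell(\gamma(\tau))\le h_{A_i}(\ell).$$
So the intervals $[\ell(p_i),h_{A_i}(\ell)]$ cover each point of $[\ell(o),\ell(z)]$ at least $k$ times. Comparing lengths gives (2).

Now apply (2) with $\ell=\ell_j$ and $z=z_j$, and sum over $j$. The points $p_i$ and $o$ do not depend on $j$, and $\sum_j\ell_j=0$, so all terms involving them cancel. We obtain
$$\sum_{i=1}^n\Phi_F(A_i)\ge k\sum_{j=0}^d\ell_j(z_j).$$
Taking the supremum over $z_0,\dots,z_d\in\Gamma$ proves the lemma. ∎

## 5. Proofs of the main results

### Proof of Theorem 2

Let $0<\varepsilon<1-\max_iR(L_i)$, and put
$$U_i=K\cap(L_i+\varepsilon\operatorname{int}K).$$
The set $U_i$ is relatively open in $K$, contains $L_i$, and satisfies $R(U_i)\le R(L_i)+\varepsilon<1$.

By Lemma 6 there is a path-connected set $\Gamma$ with $R(\Gamma)=1$, each point of which lies in at least $d$ of the $U_i$. By Lemma 4 there is a frame $F$ with $\Phi_F(\Gamma)=1$. Lemma 7, (1) and Lemma 4 now give
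$$d\le\sum_{i=1}^n\Phi_F(U_i)\le\sum_{i=1}^n\bigl(\Phi_F(L_i)+\varepsilon\bigr)
=\Phi_F\Bigl(\sum_{i=1}^nL_i\Bigr)+n\varepsilon\le R\Bigl(\sum_{i=1}^nL_i\Bigr)+n\varepsilon .$$
Let $\varepsilon\to0$. ∎

### Proof of Theorem 1

Write $K_i=\lambda_iK+x_i$. Discarding the homothets that miss $K$ only decreases the sum of the ratios. So we may assume that every $L_i=K\cap K_i$ is nonempty. Since $R(L_i)\le\lambda_i<1$, Theorem 2 applies. Together with Lemma 4, it gives a frame $F=(\ell_0,\dots,\ell_d)$ such that
$$d\le R\Bigl(\sum_iL_i\Bigr)=\sum_i\Phi_F(L_i)\le\sum_i\Phi_F(K_i)=\sum_i\lambda_i .\tag{3}$$
This proves Soltan's conjecture.

Now let $d\ge2$, let $K$ be strictly convex, and suppose that $\sum_i\lambda_i=d$. Then equality holds throughout (3). Since $h_{L_i}\le h_{K_i}$, it follows that
$$h_{K_i}(\ell_j)=h_{L_i}(\ell_j)\le h_K(\ell_j)\qquad\text{for all }i,j .\tag{4}$$
Choose $j$ with $\ell_j\ne0$, and let $z$ be the unique point at which $\ell_j$ attains its maximum on $K$.

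Suppose that $z\in K_i$. By (4), $z$ also maximizes $\ell_j$ on $K_i$. The unique maximizer on $K_i$ is $\lambda_iz+x_i$. Hence $x_i=(1-\lambda_i)z$, and
$$K_i=(1-\lambda_i)z+\lambda_iK .$$
By strict convexity, this set meets $\partial K$ only at $z$.

The finitely many homothets that do not contain $z$ are closed, so they all miss some neighbourhood of $z$. Since $d\ge2$, this neighbourhood contains points of $\partial K$ other than $z$. These points are not covered, which is a contradiction. ∎

### Proof of Corollary 3

For $0<\alpha\le1$ and $0<\lambda<1$ we have $\lambda^\alpha\ge\lambda$. So Theorem 1 gives $g_\alpha(K)\ge d$ for every convex body $K$.

It remains to show that $g_\alpha(K)\le d$ when $K$ is smooth. This is the illumination construction of [7, Section 2], which we include for completeness. For $d=1$, use two segments with ratios $1-\varepsilon$ and $\varepsilon$, and let $\varepsilon\to0$.

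Let $d\ge2$. Choose a unit vector $e$ such that $\langle e,\cdot\rangle$ has a unique maximizer $z_+$ and a unique minimizer $z_-$ on $K$. Almost every $e$ has this property, because the support function is differentiable almost everywhere. Choose $d$ vectors $u_1,\dots,u_d$ that positively span the hyperplane $e^\perp$.

Take two homothets of ratio $\varepsilon\in(0,1)$ that contain $z_+$ and $z_-$, respectively, in their interiors. Let $Q$ be the compact set obtained by removing these interiors from $K$.

For each $y\in Q$ there are $i$ and $t>0$ with $y+tu_i\in\operatorname{int}K$. This is clear if $y\in\operatorname{int}K$. If $y\in\partial K$, its outer unit normal $\nu$ differs from $\pm e$, so $\langle\nu,u_i\rangle<0$ for some $i$. By smoothness, $y+tu_i\in\operatorname{int}K$ for small $t>0$.

By convexity, the relatively open sets $K\cap\bigcup_i(\operatorname{int}K-tu_i)$ increase as $t$ decreases to $0$. By compactness, one of them contains $Q$. Fix this $t$. By compactness again, $Q\subset\bigcup_i(\lambda\operatorname{int}K-tu_i)$ for some $\lambda\in(0,1)$. Hence
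$$g_\alpha(K)\le d\lambda^\alpha+2\varepsilon^\alpha<d+2\varepsilon^\alpha .$$
Let $\varepsilon\to0$. ∎

## 6. Concluding remarks

The inequality $\sum\lambda_i\ge d$ also holds for countable coverings. Enclose the $i$-th homothet in the interior of one whose ratio is less than $\min\{1,\lambda_i+2^{-i}\varepsilon\}$, pass to a finite subcovering, apply Theorem 1, and let $\varepsilon\to0$.

Two extensions of Soltan's conjecture are not settled here. One is Glazyrin's conjecture for exponents $\alpha>1$. The other is G. Fejes Tóth's conjecture that $\sum|\lambda_i|\ge d$ when ratios $\lambda_i\in(-1,1)$ of both signs are allowed; see [2].
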